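# Counterpart synchronization of duplex networks with arbitrarily delayed nodes and locally Lipschitz noise perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive criteria for synchronizing the two layers of a noisy duplex network usually require globally Lipschitz nodes, noise that vanishes with the error, and a delay whose derivative stays below one. This paper gives one continuous adaptive controller that needs none of these conditions when the drive layer is bounded. It uses no knowledge of the node dynamics, the two topologies, the noise or the delay. With probability one it keeps each error below a chosen level and drives it to zero at a chosen exponential rate. The delay may be discontinuous, random and unbounded. If the noise vanishes with the error and the delay is bounded, all adaptive parameters also remain bounded. We show that neither extra condition can be deleted: otherwise no feedback of bounded gain can synchronize in general, however slowly the delay is allowed to grow. We also show that the standard adaptive scheme can fail for a smooth bounded delay, even without noise.

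**Keywords:** duplex network, counterpart synchronization, nondifferentiable delay, adaptive control, stochastic perturbation

## 1. Introduction

Synchronization is a basic form of collective behavior in networks of dynamical systems, and its theory for a single network is well developed [1]. Many systems, however, consist of several interacting layers [2]. The simplest is a duplex in which each node of a drive layer acts on one node of a response layer. The duplex reaches *counterpart synchronization* (CS) when every response node asymptotically follows its counterpart.

Wei, Wu, Lu and Zhao [3] proved that an adaptive controller achieves CS almost surely when the nodes are delayed, the response layer is noisy, and the two topologies are unknown and different. They assume globally Lipschitz nodes, a Lipschitz noise intensity that vanishes with the error, and $0\le\dot\tau\le\mu<1$. The method was carried over to topology identification in [4]. Hypotheses of the same three kinds remain in the recent work of Yang et al. [5], which adds Markov switching and intermittent control.

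Irregular delays arise whenever data are sampled, queued or lost. For deterministic networks, Zhu et al. [6] treated nondifferentiable delays under adaptive feedback by extending the Halanay inequality, and Liu [7] obtained adaptive finite-time synchronization of delayed networks with nonsmooth feedback. For stochastic equations, Dong and Mao [8] allowed a class of nondifferentiable delays, using nonadaptive feedback designed from known growth bounds.

The Lipschitz condition has also been relaxed in other settings. Adaptive synchronization of locally Lipschitz systems is studied in [9, 10]. Funnel control [11, 12] handles unknown nonlinearities with memory in deterministic systems, but its exact asymptotic tracking does not in general come with a bounded gain. We know of no result that gives almost sure synchronization with bounded gains under delayed noise, unknown topologies and an arbitrary bounded delay, even for globally Lipschitz nodes.

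We prove such a result, and for locally Lipschitz nodes. The same controller synchronizes under every nonanticipating delay and under persistent noise. It also covers the whole setting of [3] with bounded gains. We keep the feedback of [3] and change only its updating laws. The main idea is to weight the topology update by the size of the error relative to its own recent peak. The Lyapunov function then dissipates this peak, which controls the delayed error however the delay samples the past.

Several ingredients are borrowed. The barrier comes from funnel control [11], exponential scaling from [13, 14], and continuous parameter projection from [15]. Functions of a process and its running maximum whose singular part cancels go back to Azéma and Yor [16]. Separating the nodes with bounded and unbounded gains is a standard step in adaptive network control; see, for example, [17].

Section 2 sets up the model and two lemmas. Section 3 proves the main theorem and two corollaries. Section 4 gives examples, including the two negative results, and Section 5 concludes.

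**Notation.** $\|\cdot\|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix, $\top$ denotes transposition, and $a_+=\max\{a,0\}$. The drift of an Itô process $V$ is written $\mathcal LV$. We write $\mathbf x^\tau(t)=\mathbf x(t-\tau(t))$, and similarly for other signals.

## 2. Modeling and preliminaries

For $i=1,\dots,N$, the drive and response layers are

$$d\mathbf x_i=\Big[\mathbf f_i(t,\mathbf x_i,\mathbf x_i^\tau)+\sum_{j=1}^Nc_{ij}\Gamma\mathbf x_j\Big]dt,\tag{1}$$

$$d\mathbf y_i=\Big[\mathbf f_i(t,\mathbf y_i,\mathbf y_i^\tau)+\sum_{j=1}^Nd_{ij}\Gamma\mathbf y_j+\mathbf u_i\Big]dt+\sigma_i(t,\mathbf e,\mathbf e^\tau)\,d\mathbf w.\tag{2}$$

Here $\mathbf x_i,\mathbf y_i\in\mathbb R^n$, $\mathbf e_i=\mathbf y_i-\mathbf x_i$, and symbols without a node index denote stacked vectors. The inner coupling matrix is $\Gamma$. The configuration matrices $\mathbf C=(c_{ij})$ and $\mathbf D=(d_{ij})$ are arbitrary and unknown. The process $\mathbf w$ is a finite-dimensional Brownian motion for a filtration $\{\mathcal F_t\}$ satisfying the usual conditions. The noise at one node may depend on the errors of all nodes.

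The initial functions on $[-h,0]$ are continuous, bounded and $\mathcal F_0$-measurable. The delay is **any** progressively measurable process with $0\le\tau(t)\le t+h$. These inequalities say only that the delayed state is a past state.

The theorem of [3] uses the feedback

$$\mathbf u_i=\sum_{j=1}^Nb_{ij}(t)\Gamma\mathbf y_j-g_i(t)\mathbf e_i\tag{3}$$

with the updating laws

$$\dot g_i=k_i\|\mathbf e_i\|^2,\qquad \dot b_{ij}=-\mathbf e_i^\top\Gamma\mathbf y_j.\tag{4}$$

It takes $\mathbf f_i$ continuously differentiable and assumes:

- (H1) $\sigma_i$ is globally Lipschitz, with $\|\sigma_i\|^2\le p\|\mathbf e_i\|^2+q\|\mathbf e_i^\tau\|^2$;
- (H2) $\mathbf f_i$ is globally Lipschitz in the states, uniformly in $t$;
- (H3) $\tau$ is a differentiable function with $0\le\dot\tau\le\mu<1$.

We work with the following assumptions instead. The last is needed only for bounded gains.

**(A1)** The functions $\mathbf f_i$ and $\sigma_i$ are Borel measurable. They are Lipschitz in the states on bounded sets, uniformly in $t$. Moreover, $\sigma_i(t,0,0)$ is bounded, $\mathbf f_i(t,0,0)$ is locally bounded, and the solution of (1) exists for all $t\ge0$.

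**(A2)** Either (a) the drive trajectory is almost surely bounded, or (b) condition (H2) holds.

**(A3)** $\sigma_i(t,0,0)\equiv0$ and, for the number $\kappa\ge0$ used in the controller,

$$K_\kappa:=\sup_{l\in\mathbb Z}\int_0^\infty\mathbf 1_{[l,l+1)}(t-\tau(t))\,\mathrm e^{3\kappa\tau(t)}\,dt<\infty\quad\text{a.s.}\tag{5}$$

**Remark 2.1.** Condition (5) involves no regularity of the delay. If $\tau\le\bar\tau$, then $K_\kappa\le(1+\bar\tau)\mathrm e^{3\kappa\bar\tau}$ for every $\kappa$. If (H3) holds, then $K_0\le1/(1-\mu)$. The unbounded discontinuous delay $\tau(t)=t-\lfloor t/2\rfloor$ has $K_0=2$. In particular, the hypotheses of [3] imply (A1)–(A3) with $\kappa=0$.

The first lemma is a standard martingale fact (compare [18, Chapter V]). It allows the constants in our estimates to depend on the sample path.

**Lemma 2.1.** *Let $\zeta_l\uparrow\zeta$ be stopping times. Let $M$ be a process on $[0,\zeta)$ such that each $M(\cdot\wedge\zeta_l)$ is a continuous local martingale starting at zero. Almost surely, if $M$ is bounded below on $[0,\zeta)$, then it has a finite limit as $t\uparrow\zeta$.*

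**Proof.** For a positive integer $c$, let $T_c$ be the first time at which $M=-c$. Then $c+M(\cdot\wedge\zeta_l\wedge T_c)$ is a nonnegative supermartingale. Doob's maximal and upcrossing inequalities give bounds independent of $l$. Hence $M(\cdot\wedge T_c)$ is almost surely bounded on $[0,\zeta)$ and crosses each rational interval finitely often, so it converges. A path that is bounded below equals $M(\cdot\wedge T_c)$ for some $c$. ∎

The second lemma replaces the change of variables for which (H3) is normally used.

**Lemma 2.2.** *Fix a delay path with $K_\kappa<\infty$. Let $\mathbf z$ be continuous on $[-h,\infty)$ and let $\Lambda$ be continuous on $[0,\infty)$. Suppose that $\|\mathbf z(t)\|^3\le\sqrt N\Lambda(t)$ for $t\ge0$ and that $\mathrm e^{3t}\Lambda(t)$ is nondecreasing. Put $P=\|\mathbf z\|+\mathrm e^{\kappa\tau}\|\mathbf z^\tau\|$. Then there is a constant $K>0$ such that*

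$$\int_0^tP^3\,ds\le K\Big(1+\Lambda(t)+\int_0^t\Lambda\,ds\Big),\qquad t\ge0.\tag{6}$$

**Proof.** Let $a_l$ be the supremum of $\|\mathbf z\|^3$ on $[l,l+1)\cap[-h,t]$, with $a_l=0$ if this set is empty. By (5),

$$\int_0^t\mathrm e^{3\kappa\tau}\|\mathbf z^\tau\|^3ds\le K_\kappa\sum_la_l.$$

The terms with $l<0$ have a sum bounded independently of $t$. Monotonicity of $\mathrm e^{3s}\Lambda(s)$ gives $a_l\le\sqrt N\mathrm e^6\int_{l+1}^{l+2}\Lambda\,ds$ for $0\le l\le t-2$. At most two nonzero terms remain, and each is at most $\sqrt N\mathrm e^6\Lambda(t)$. Now use $P^3\le4\|\mathbf z\|^3+4\mathrm e^{3\kappa\tau}\|\mathbf z^\tau\|^3$. ∎

## 3. Sufficient conditions for CS with arbitrary delays

**Definition 3.1.** The duplex (1)–(2) achieves CS almost surely with rate $\lambda\ge0$ if $\mathrm e^{\lambda t}\|\mathbf e(t)\|\to0$ almost surely. Rate $0$ is CS in the sense of [3].

Choose constants $\kappa\ge0$, $k_i>0$ and $\rho_i>\|\mathbf e_i(0)\|$. From its own error, node $i$ forms

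$$\mathbf z_i=\mathrm e^{\kappa t}\mathbf e_i,\qquad r_i=\frac{\|\mathbf e_i\|^2}{\rho_i^2},\qquad m_i(t)=\mathrm e^{-t}\max\Big\{\rho_i,\ \max_{0\le s\le t}\mathrm e^{s}\|\mathbf z_i(s)\|\Big\},\qquad p_i=\frac{\|\mathbf z_i\|^2}{m_i}.\tag{7}$$

Thus $m_i>0$ is the output of a peak detector with exponential forgetting, and

$$p_i\le\|\mathbf z_i\|\le m_i.\tag{8}$$

Let $\mathbf b_i=(b_{i1},\dots,b_{iN})^\top$ and $\mathbf Y=[\Gamma\mathbf y_1,\dots,\Gamma\mathbf y_N]$. The new updating laws are

$$\dot g_i=\frac{k_i\,m_i^3}{(1-r_i)^4},\qquad \dot{\mathbf b}_i=\mathbf v_i-\|\mathbf v_i\|\big(\|\mathbf b_i\|^2-g_i\big)_+\mathbf b_i,\qquad \mathbf v_i=-\mathrm e^{\kappa t}p_i\mathbf Y^\top\mathbf z_i,\tag{9}$$

with $g_i(0)\ge1$ and $\|\mathbf b_i(0)\|^2\le g_i(0)$.

**Theorem 3.1.** *Assume (A1), and apply the feedback (3) with the updating laws (9).*

*(i) The closed loop has a unique global solution. Almost surely, $\|\mathbf e_i(t)\|<\rho_i$ for all $t\ge0$ and all $i$.*

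*(ii) If the drive trajectory is almost surely bounded, then CS is achieved almost surely with rate $3\kappa/10$. No further condition on the delay or the noise is needed.*

*(iii) If (A2) and (A3) hold, then CS is achieved almost surely with rate $\kappa$. Moreover, almost surely every $g_i$ converges to a finite limit and every $b_{ij}$ is bounded.*

**Proof.** Put $\boldsymbol\theta_i=(c_{ij}-d_{ij})_{j=1}^N$ and $\tilde{\mathbf b}_i=\mathbf b_i-\boldsymbol\theta_i$. Subtracting (1) from (2) gives

$$d\mathbf e_i=\big[\mathbf F_i+\mathbf Y\tilde{\mathbf b}_i-g_i\mathbf e_i\big]dt+\sigma_i\,d\mathbf w,\tag{10}$$

where

$$\mathbf F_i=\mathbf f_i(t,\mathbf y_i,\mathbf y_i^\tau)-\mathbf f_i(t,\mathbf x_i,\mathbf x_i^\tau)+\sum_jc_{ij}\Gamma\mathbf e_j.$$

*Step 1: the local solution.* Regard $\mathbf x$ and $\tau$ as given processes. On a bounded time interval, $\mathbf e^\tau(t)$ and $m_i(t)$ are Lipschitz functionals of the past of $\mathbf e$ in the supremum norm, and $m_i(t)\ge\rho_i\mathrm e^{-t}$.

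Let $\zeta_l$ be the first time at which one of $t$, $\|\mathbf x\|$, $g_i$, $\|\mathbf b_i\|$, $(1-r_i)^{-1}$ is at least $l$. Before $\zeta_l$, the coefficients of (9)–(10) agree with truncated coefficients that are progressively measurable, bounded and Lipschitz in the supremum norm. The usual Picard iteration [19, Chapter 5] uses only these properties. It gives a unique solution on $[0,\zeta)$, where $\zeta=\lim_l\zeta_l$.

Whenever $\|\mathbf b_i\|^2\ge g_i+1$, we have $\|\mathbf b_i\|\ge1$, and so

$$\frac d{dt}\|\mathbf b_i\|^2\le2\|\mathbf v_i\|\|\mathbf b_i\|\Big[1-(\|\mathbf b_i\|^2-g_i)\|\mathbf b_i\|\Big]\le0.$$

Since $g_i$ is nondecreasing,

$$\|\mathbf b_i\|^2\le g_i+1\le2g_i\quad\text{on }[0,\zeta).\tag{11}$$

*Step 2: proof of (i) and (ii).* Fix $i$, and write $r=r_i$ and $g=g_i$. Define

$$W(r)=\int_0^r\frac{s^4}{1-s}\,ds,\qquad U(t)=\mathrm e^{3\kappa t}W(r(t)).$$

Then $W(r)\to\infty$ as $r\uparrow1$. On $[0,1)$,

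$$\frac{r^5}5\le W\le rW',\qquad 0\le rW''=\Big(4+\frac r{1-r}\Big)W'\le\frac{4W'}{1-r}.\tag{12}$$

By Itô's formula, $U(t)=U(0)+\int_0^t\mathcal LU\,ds+M(t)$, with $M$ as in Lemma 2.1.

Discard the null sets of this identity and of the lemma, and fix a path on which $\mathbf x$ is bounded on $[-h,\zeta)$. The constants $C,C_1,C_2$ below may depend on the path, but not on $t$. Since $\|\mathbf e_j\|<\rho_j$ on $[0,\zeta)$ for all $j$, (A1) shows that $\mathbf F_i$, $\mathbf Y$ and $\sigma_i$ are bounded there, whatever the delay. By (11), $\|\mathbf F_i+\mathbf Y\tilde{\mathbf b}_i\|^2/g$ is bounded too. Combining (10) with

$$2\mathbf e_i^\top(\mathbf F_i+\mathbf Y\tilde{\mathbf b}_i)\le g\|\mathbf e_i\|^2+\|\mathbf F_i+\mathbf Y\tilde{\mathbf b}_i\|^2/g,$$

we obtain

$$\mathcal Lr\le-gr+C,\qquad d\langle r\rangle/dt\le Cr.$$

With $C_1=3\kappa+3C$, it follows from (12) that

$$\mathcal LU\le\mathrm e^{3\kappa t}W'(r)\Big[-gr+\frac{C_1}{1-r}\Big].$$

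For $a,c>0$ we have $c-a/2\le4c^3/a^2$. Indeed, the left side is nonpositive if $a\ge2c$, and the right side exceeds $c$ otherwise. Taking $a=gr$ and $c=C_1/(1-r)$ gives

$$\mathcal LU\le-\frac g2\,\mathrm e^{3\kappa t}rW'(r)+\frac{4C_1^3\,\mathrm e^{3\kappa t}r^2}{g^2(1-r)^4}.$$

This also holds when $r=0$. Now $\mathrm e^{3\kappa t}r^2\le\mathrm e^{3\kappa t}r^{3/2}\le m_i^3/\rho_i^3$. Using (9), (12) and $g\ge1$, we arrive at

$$\mathcal LU\le-\frac12U+C_2\frac{\dot g}{g^2}.\tag{13}$$

The last term is integrable whether or not $g$ is bounded.

Set $J(t)=\int_0^t(C_2\dot g/g^2-\mathcal LU)\,ds$. By (13), $J$ is nondecreasing and $J(t)\ge\frac12\int_0^tU\,ds$. Also,

$$0\le U(t)+J(t)=U(0)+C_2\Big(\frac1{g(0)}-\frac1{g(t)}\Big)+M(t).$$

Hence $M$ is bounded below, and it converges by Lemma 2.1. The right side therefore converges, so the monotone function $J$ has a finite limit. Consequently,

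$$\lim_{t\uparrow\zeta}U(t)\ \text{exists and is finite},\qquad\int_0^\zeta U\,dt<\infty.\tag{14}$$

Suppose that $\zeta<\infty$. Then $\mathbf x$ is bounded on $[-h,\zeta)$ by (A1), so (14) applies to every node and gives $\sup_{t<\zeta}r_i<1$. Since $m_i\le\rho_i\mathrm e^{\kappa\zeta}$, (9) and (11) show that $g_i$ and $\mathbf b_i$ are bounded on $[0,\zeta)$. This contradicts the definition of $\zeta$ and proves (i).

If the drive is bounded, (14) holds with $\zeta=\infty$ and forces $U\to0$. By (12), $\mathrm e^{3\kappa t}\|\mathbf e_i\|^{10}\to0$. This proves (ii).

*Step 3: a Lyapunov function that dissipates the peak.* Define

$$V_i=\Phi(\mathbf z_i,m_i)+6\|\tilde{\mathbf b}_i\|^2,\qquad\Phi(\mathbf z,m)=m^3+\frac{3\|\mathbf z\|^4}m.$$

The derivatives of $\Phi$ are

$$\partial_m\Phi=3m^2-\frac{3\|\mathbf z\|^4}{m^2},\qquad\nabla_{\mathbf z}\Phi=\frac{12\|\mathbf z\|^2}m\mathbf z,\qquad\nabla_{\mathbf z}^2\Phi=\frac{12}m\big(\|\mathbf z\|^2I_n+2\mathbf z\mathbf z^\top\big).$$

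By (7), $dm_i=-m_i\,dt+dA_i$, where $A_i$ is continuous, nondecreasing, and increases only when $\|\mathbf z_i\|=m_i$. At these times $\partial_m\Phi=0$, so $dA_i$ contributes nothing to Itô's formula.

By (10),

$$d\mathbf z_i=\big[(\kappa-g_i)\mathbf z_i+\mathrm e^{\kappa t}(\mathbf F_i+\mathbf Y\tilde{\mathbf b}_i)\big]dt+\mathrm e^{\kappa t}\sigma_i\,d\mathbf w.$$

In $dV_i$, the term $12\mathrm e^{\kappa t}p_i\mathbf z_i^\top\mathbf Y\tilde{\mathbf b}_i$ cancels against $12\tilde{\mathbf b}_i^\top\mathbf v_i$. Thus $dV_i=\mathcal LV_i\,dt+dM_i$, where $M_i(t)=12\int_0^t\mathrm e^{\kappa s}p_i\mathbf z_i^\top\sigma_i\,d\mathbf w$ and

$$\begin{aligned}\mathcal LV_i\le{}&-3m_i^3+(3+12\kappa-12g_i)\,p_i\|\mathbf z_i\|^2+12p_i\|\mathbf z_i\|\,\mathrm e^{\kappa t}\|\mathbf F_i\|\\&+18p_i\,\mathrm e^{2\kappa t}\|\sigma_i\|^2-12\|\mathbf v_i\|\big(\|\mathbf b_i\|^2-g_i\big)_+\tilde{\mathbf b}_i^\top\mathbf b_i.\end{aligned}\tag{15}$$

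The last term is nonpositive once $g_i\ge\|\boldsymbol\theta_i\|^2$. Indeed, $\|\mathbf b_i\|^2>g_i$ then implies $\tilde{\mathbf b}_i^\top\mathbf b_i\ge\|\mathbf b_i\|(\|\mathbf b_i\|-\|\boldsymbol\theta_i\|)\ge0$.

Now assume (A2) and (A3). Apply Lemma 2.1 to each of the finitely many local martingales $M_S=\sum_{i\in S}M_i$, $S\subseteq\{1,\dots,N\}$. Discard all exceptional null sets and fix a path. The rest of the proof is deterministic, so the sets and times chosen below need not be adapted.

By (i), the error is bounded. Under (A2)(a) both layers are then bounded, and under (A2)(b) the $\mathbf f_i$ are globally Lipschitz. In either case, since $\sigma_i(t,0,0)=0$, there is a constant $L$ with

$$\mathrm e^{\kappa t}\|\mathbf F_i\|\le LP,\qquad\mathrm e^{\kappa t}\|\sigma_i\|\le LP,\qquad P=\|\mathbf z\|+\mathrm e^{\kappa\tau}\|\mathbf z^\tau\|.\tag{16}$$

Here $\mathbf z=\mathrm e^{\kappa t}\mathbf e$ also on $[-h,0]$. By (7), (8) and Hölder's inequality, Lemma 2.2 applies with $\Lambda=\sum_jm_j^3$. Let $K$ be its constant, and put $\varepsilon=1/(2NK)$.

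By (8), both $(p_i\|\mathbf z_i\|)^{3/2}$ and $p_i^3$ are at most $p_i\|\mathbf z_i\|^2$. Young's inequality with exponents $3$ and $3/2$ therefore gives a constant $C_\varepsilon$ such that

$$12Lp_i\|\mathbf z_i\|P+18L^2p_iP^2\le2\varepsilon P^3+C_\varepsilon\,p_i\|\mathbf z_i\|^2.$$

Choose $G\ge\max_i\|\boldsymbol\theta_i\|^2$ with $12G\ge3+12\kappa+C_\varepsilon$. Then (15) gives

$$\mathcal LV_i\le-3m_i^3+2\varepsilon P^3\qquad\text{whenever }g_i\ge G.\tag{17}$$

*Step 4: proof of (iii).* Since $\mathrm e^tm_j(t)$ is nondecreasing,

$$m_j(t)^3\le\mathrm e^3\int_t^{t+1}m_j^3\,ds.\tag{18}$$

Let $S=\{i:g_i(t)\to\infty\}$. For $j\notin S$, the inequality $\dot g_j\ge k_jm_j^3$ shows that $m_j^3$ is integrable. By (18), it is also bounded.

Choose $T$ with $g_i(T)\ge G$ for all $i\in S$, and put $\Lambda_S=\sum_{i\in S}m_i^3$. Sum (17) over $S$, integrate over $[T,t]$, and apply (6):

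$$\sum_{i\in S}V_i(t)+3\int_T^t\Lambda_S\,ds\le\sum_{i\in S}V_i(T)+1+\Lambda(t)+\int_0^t\Lambda\,ds+M_S(t)-M_S(T).$$

We have $\Lambda_S\le\sum_{i\in S}V_i$, and $\Lambda-\Lambda_S$ is bounded and integrable. Hence, for a constant $C_3$,

$$2\int_T^t\Lambda_S\,ds\le C_3+M_S(t),\qquad t\ge T.$$

So $M_S$ is bounded below and therefore converges. It follows that

$$\int_0^\infty\Lambda\,dt<\infty.\tag{19}$$

By (18), every $m_i\to0$. By (8), $\mathrm e^{\kappa t}\mathbf e(t)\to0$.

Finally, each $r_i$ is continuous, smaller than one, and tends to zero, so $\sup_tr_i<1$. By (9) and (19), every $g_i$ has a finite limit. By (11), every $\mathbf b_i$ is bounded. ∎

**Remark 3.1.** By Remark 2.1, part (iii) with $\kappa=0$ covers every duplex admitted in [3], including those with unbounded drive trajectories. For a bounded delay, part (iii) holds for every $\kappa$, and the bound need not be known. Because $\|\mathbf e_i\|<\rho_i$, parts (ii) and (iii) also give $\mathbb E\|\mathbf e(t)\|^q\to0$ for every $q>0$.

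**Remark 3.2.** Under (A1), (A2)(a) and (A3), the control inputs are almost surely bounded. In part (ii) the gains may diverge, and Example 4.3 shows that this cannot be avoided. For $\kappa>0$ the updating laws contain growing weights, as in [13, 14], and we do not claim that $\dot{\mathbf b}_i$ is bounded. For $\kappa=0$ there are no such weights.

The first corollary gives a controller in which each node uses only its own error.

**Corollary 3.1.** *Let $\mathbf u_i=-g_i\mathbf e_i$, with $g_i$ updated as in (9). Then parts (i) and (ii) of Theorem 3.1 hold for arbitrary $\mathbf C$ and $\mathbf D$. Part (iii) holds if $\mathbf C=\mathbf D$.*

**Proof.** Set $\mathbf b_i\equiv0$. Step 2 uses $\mathbf b_i$ only through (11), which is now trivial. If $\mathbf C=\mathbf D$, then $\tilde{\mathbf b}_i\equiv0$, so (15) holds without its last term. ∎

The parameters $b_{ij}$ converge under an excitation condition of the classical integral type [20].

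**Corollary 3.2.** *Let $\kappa=0$, assume (A1), (A2)(a) and (A3), and put $\mathbf X=[\Gamma\mathbf x_1,\dots,\Gamma\mathbf x_N]$. Suppose that almost surely there are $T_0,\alpha>0$ such that, for all large $t$ and all $\boldsymbol\xi\in\mathbb R^N$,*

$$\max_{0\le s\le T_0}\Big\|\int_t^{t+s}\mathbf X(t')\boldsymbol\xi\,dt'\Big\|\ge\alpha\|\boldsymbol\xi\|.$$

*Then, under (3) and (9), $b_{ij}(t)\to c_{ij}-d_{ij}$ almost surely.*

**Proof.** By (6), (16), (18) and (19), $\|\mathbf F_i\|^3$ and $\|\sigma_i\|^3$ are almost surely integrable. Stop the integral $\int\sigma_i\,d\mathbf w$ when $\int\|\sigma_i\|^3dt$ reaches an integer $c$. By the Burkholder–Davis–Gundy and Hölder inequalities, the cubes of its oscillations on the intervals $[l,l+1]$ have summable expectations. Letting $c\to\infty$ shows that the oscillation of $\int\sigma_i\,d\mathbf w$ on $[t,t+T_0]$ tends to zero almost surely.

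Also, $\mathbf e\to0$, $\mathbf Y-\mathbf X\to0$ and $\dot{\mathbf b}_i\to0$, while $g_i$, $\mathbf b_i$ and $\mathbf X$ are bounded. Integrating (10) over $[t,t+s]$ therefore gives $\int_t^{t+s}\mathbf X(t')\tilde{\mathbf b}_i(t)\,dt'\to0$, uniformly for $0\le s\le T_0$. Take $\boldsymbol\xi=\tilde{\mathbf b}_i(t)$. ∎

## 4. Analytical examples

The first example applies the theorem. The second shows that the laws (4) do not suffice for it. The third shows that the restrictions in part (iii) cannot be deleted.

**Example 4.1 (superlinear nodes and noise).** Let $n=1$, $\Gamma=1$, $f_i=-x_i^3+a_i(x_i^\tau)^2$ and $\sigma_i=\nu+(e_i^\tau)^2$, with unknown constants $a_i$ and $\nu$. Suppose $|x_i|$ is the first coordinate to reach a large level $R$. Then the term $-x_i^3$ has size $R^3$ and points inward, while all other terms are $O(R^2)$. So the drive is bounded for every delay.

Theorem 3.1(ii) now gives exponential CS for every delay and every $\nu$ when $\kappa>0$. If $\nu=0$ and the delay is bounded, the gains are bounded as well.

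The delayed Lü and Hindmarsh–Rose nodes used in [3] are also polynomial, and so are Lipschitz only on bounded sets. Theorem 3.1(iii) applies to them whenever the drive trajectory is bounded. Boundedness of the noisy response layer is then a conclusion of the theorem.

**Example 4.2 (the laws (4) fail without (H2) or (H3)).** Take $k_i=1$ and no noise.

For (H2), let $N=n=1$, $\Gamma=0$, $f=x^3$ and $x\equiv0$. Under (3)–(4), the quantity $\chi=e^2-g$ satisfies $\dot\chi=e^2(2\chi-1)$. If $g(0)\ge0$ and $\chi(0)\ge1$, then $\dot\chi\ge\chi^2$, and the response blows up in finite time.

For (H3), we construct a duplex with the following properties. *The nodes are smooth and globally Lipschitz, the drive is bounded, $\mathbf C=\mathbf D=0$, and the delay is smooth with $0\le\tau\le1$ and $\dot\tau\le1$. Nevertheless, (3)–(4) has a solution with $\limsup_{t\to\infty}\|\mathbf e(t)\|=1$.*

Choose such a delay, periodic with period one, so that $t-\tau(t)=l+\frac14$ on $[l+\frac12,l+1]$ for each integer $l\ge0$. Let $\varphi:\mathbb R\to[0,1]$ be smooth and supported in $(-1,1)$, with $\varphi(0)=1$. Put $\beta=\int\varphi^2$, so that $\beta\le\int\varphi\le2$.

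We define a function $e$, equal to zero on $[-1,0]$, one period at a time, together with

$$g(t)=2+\int_0^te^2\,ds,\qquad Q(t)=12+2\int_0^te\,e^\tau ds.$$

Write $\gamma=g(l)$ and $\delta=(30\gamma)^{-2}$. On $[l,l+1]$ set

$$e(t)=\begin{cases}\varphi\big(4(t-l)-3\big),&\text{if }Q(l)\ge3(\gamma+\frac12)^2\quad\text{(a large period)},\\[4pt]\delta^2\varphi\big((t-l-\tfrac14)/\delta\big)+\delta^{5/2}\varphi\big(4(t-l)-3\big),&\text{otherwise}\quad\text{(a small period)}.\end{cases}$$

Then $e$ is smooth, $0\le e\le1$, and $\dot e$ and $\ddot e$ are bounded. The function $Q$ is nondecreasing, and $g$ increases by at most $\frac12$ in each period.

Let $\Delta$ denote the increment over a small period. Then $\Delta g=\frac54\beta\delta^5$. Since $e^\tau=\delta^2$ on the second half of that period,

$$\Delta Q\ge\tfrac12\beta\delta^{9/2}=12\gamma\,\Delta g\ge4\,\Delta(g^2).\tag{20}$$

By (20) and the rule for large periods, induction gives $Q(l)\ge3g(l)^2$ for all $l$.

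Infinitely many periods are large. Suppose not. Then $g(l)\to\infty$, because its increment is eventually a positive continuous function of $g(l)$. Also, (20) gives $Q(l)\ge4g(l)^2-\text{const}$. This eventually exceeds $3(g(l)+\frac12)^2$, a contradiction. Hence $\limsup e=1$.

Since $\gamma\ge2$, on $[l,l+1]$ we have $Q-g^2-e^2\ge3\gamma^2-(\gamma+\frac12)^2-1\ge\gamma^2$. We may therefore define the smooth functions

$$b=\sqrt{Q-g^2-e^2},\qquad\eta=\frac{\dot e+ge-e^\tau}b,\qquad\psi=e^\tau-\dot e.$$

Differentiating $b^2$ shows that

$$\dot e=e^\tau+b\eta-ge,\qquad\dot b=-e\eta,\qquad\dot g=e^2.\tag{21}$$

Because $b\ge2$ and $g\le2b$, the functions $\eta$, $\dot\eta$ and $\psi$ are bounded.

Now take $N=2$, $n=1$, $\Gamma=1$, $\mathbf C=\mathbf D=0$ and

$$f_1(t,x,x^\tau)=x^\tau+\psi(t),\qquad f_2(t,x,x^\tau)=\dot\eta(t).$$

By (21), a solution of (1)–(4) is

$$x_1=-e,\qquad y_1=0,\qquad x_2=y_2=\eta,\qquad g_1=g,\qquad b_{12}=b,$$

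with $g_2$ constant and all other $b_{ij}$ equal to zero. Its first error component is $e$, so CS fails. By contrast, Theorem 3.1(iii) applies to this duplex for every $\kappa$.

**Example 4.3 (limits of bounded gain).** Let $N=n=1$, $f=0$, $\Gamma=0$, $x\equiv0$ and $e(0)=1$. Consider any causal controller for which the closed loop has a global solution. Say that a path has *bounded gain* if $|u(t)|\le G|e(t)|$ for all $t$ and some integer $G$.

First let $\sigma=1$, so that $de=u\,dt+dw$. On a path with bounded gain,

$$|w(j+1)-w(j)|\le(2+G)\max_{[j,j+1]}|e|.$$

The left side is almost surely unbounded in $j$. Hence persistent noise rules out CS with bounded gain.

Next let $\sigma=e^\tau$, so that (H1) and (H2) hold. Let $\bar\tau:[0,\infty)\to[2,\infty)$ tend to infinity, however slowly. *There is a nonanticipating delay with $\tau(t)\le\bar\tau(t)$ and $t-\tau(t)\to\infty$ for which $e$ is unbounded on almost every path with bounded gain.*

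Put $t_0=0$ and $t_{l+1}=t_l+\lfloor\frac12\inf_{t\ge t_l}\bar\tau(t)\rfloor$. The block lengths $t_{l+1}-t_l$ are nondecreasing positive integers and tend to infinity. Let $R_l$ be the maximum of $|e|$ on $[t_l,t_{l+1}]$, first attained at $s_l$. Set $\tau=0$ before $t_1$, and set $\tau(t)=t-s_{l-1}$ on $[t_l,t_{l+1})$ for $l\ge1$. This defines the delay block by block from the past, and it satisfies both stated requirements.

On block $l\ge1$ the noise intensity is constant, with modulus $R_{l-1}$. Integrating over each unit interval of the block shows that, on a path with bounded gain,

$$R_l\ge\frac{\xi_l}{2+G}\,R_{l-1},\qquad\xi_l=\max_{j=t_l,\dots,t_{l+1}-1}|w(j+1)-w(j)|.$$

Choose $q$ so large that the maximum modulus of $q$ independent standard normal variables has expected logarithm greater than $\log(2+G)$. For large $l$, $\xi_l$ is at least the maximum over the first $q$ increments of its block, and these maxima are independent and identically distributed. Since $R_0\ge1$ and all $\xi_l>0$ almost surely, the strong law of large numbers gives $R_l\to\infty$. There are only countably many $G$, so the claim follows.

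Thus, for a nondecreasing envelope $\bar\tau\ge2$, CS with bounded gain can be guaranteed for all nonanticipating delays $\tau\le\bar\tau$ if and only if $\bar\tau$ is bounded. Sufficiency is Theorem 3.1(iii). In both cases of this example, the controller (3), (9) still achieves CS by part (ii), necessarily with $g\to\infty$.

## 5. Conclusions

A change of updating laws makes the usual adaptive feedback synchronize a duplex network under much weaker hypotheses. For a bounded drive layer, local Lipschitz continuity is enough for almost sure CS with a prescribed error bound and a prescribed exponential rate, whatever the delay. The gains are bounded when the noise vanishes with the error and the delay satisfies (5). This includes every bounded delay and, at rate zero, every delay allowed in [3]. The examples show that the earlier updating laws lack these properties, and that bounded gains cannot be guaranteed for persistent noise or for all delays under an unbounded envelope. The analysis assumes that every response node is controlled at all times; pinning and intermittent control are not covered.
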